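\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\baire}{\omega^{\omega}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathbf V}
\newcommand{\rest}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{One random real and Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35}

\begin{abstract}
We give a short proof of the theorem of Bartoszy\'nski, Ros{\l}anowski and
Shelah on extensions that add no name for a random real over a random
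extension. The proof also covers unbounded functions, and so it yields
$\cov^*(\N)=\non(\M)$ and $\non^*(\N)=\cov(\M)$ in ZFC.
\end{abstract}
\maketitle

\section{Introduction}

This note has two parts, which rest on one lemma about null subsets of the
plane. The first reproves the main theorem of \cite{BRS00}. The second computes
the following two invariants from \cite{BRS96}, for whose sake that theorem
was proved.

\begin{definition}\label{star}
$\cov^*(\N)$ is the least size of a family $\mathcal A$ of null subsets of the
plane such that, for each Borel function $f$ and each Borel set $P$ of positive
measure, some $B\in\mathcal A$ makes $\{x\in P:(x,f(x))\in B\}$ non-null.

$\non^*(\N)$ is the least size of a family $\mathcal F$ of Borel functions such
that, for each null subset $B$ of the plane and each Borel set $P$ of positive
measure, some $f\in\mathcal F$ makes $\{x\in P:(x,f(x))\notin B\}$ non-null.
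\end{definition}

These are the values of $\cov(\N)$ and $\non(\N)$ after one random real is added
\cite[3.2]{BRS96}. The link is the following classical fact (see
\cite[1.2]{BRS96}).

\begin{proposition}\label{section}
If $r$ is random over $\V$, then each Borel null set coded in $\V[r]$ is the
section $B_r$ of a Borel null subset $B$ of the plane coded in $\V$.
\end{proposition}

Earlier work gives these bounds:
\begin{enumerate}
\item $\max\{\cov(\N),\mathfrak b\}\le\cov^*(\N)\le\non(\M)$ and
$\cov(\M)\le\non^*(\N)\le\min\{\non(\N),\mathfrak d\}$
(Krawczyk \cite{Kra83}, Pawlikowski \cite{Paw86}; see \cite[1.1]{BRS96});
\item $\cov^*(\N)=\non(\M)$ provided that $\cov^*(\N)\ge\mathfrak d$, and
$\non^*(\N)=\cov(\M)$ provided that $\non^*(\N)\le\mathfrak b$
\cite[3.7]{BRS00}.
\end{enumerate}
The consistency of $\cov^*(\N)<\non(\M)$ was announced in \cite[3.11]{BRS96}.
The main theorem of \cite{BRS00} showed that the $\baire$-bounding forcing
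intended for it cannot exist.

The only earlier proof of that theorem known to us is the original one. It
reads blocks of a random real along a given function $\eta$. It then combines a
law of large numbers for finite trees, an analysis of finite modifications of a
closed set, and a pruning argument, with parameters tuned to fit all three. We
keep the plan of reading a random real along $\eta$ and applying
Proposition~\ref{section}. The change is to put one random sign at \emph{each
node} of $\omega^{<\omega}$. This makes a natural family of functions
orthogonal, and the combinatorics is replaced by one use of Bessel's inequality
and one of Fatou's lemma. No bound on $\eta$ is needed, so both provisos in (2)
can be dropped.

Some of the devices are borrowed. Averages like our $a_\tau$, controlled one bit
at a time by a second moment estimate, occur in the proof of
\cite[3.3]{BRS96}. Replacing a null set by an integrable function that is
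infinite on it is the ``integral test'' of algorithmic randomness. Overwriting
one coordinate at a time (the hybrid argument) and counting large coefficients
by Bessel's inequality are standard in the theory of pseudorandomness.

\begin{notation}
General notation follows \cite{BJ}, and results of \cite{BRS96,BRS00} are
numbered as in the arXiv versions.
\begin{enumerate}
\item $\V\subseteq\V^*$ are transitive models of ZFC.
\item A \emph{slalom} is a sequence $X=\langle X_\ell:\ell<\omega\rangle$ of
subsets of $\omega$ with $|X_\ell|\le 8^\ell$. It \emph{catches}
$\eta\in\baire$ if $\eta(\ell)\in X_\ell$ for infinitely many $\ell$.
\item $R=\{-1,1\}^{\omega^{<\omega}}$ and $C=\{-1,1\}^\omega$ carry the product
topology and the fair coin measure. Both are copies of $2^\omega$. We take
$R\times C$ as the plane, write $\mu$ for its measure, and regard the random
real $r$ as a point of $R$.
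\end{enumerate}
\end{notation}

\section{Reading a random real along a branch}

Let $r$ be random over $\V^*$. Krawczyk \cite{Kra83} showed that $\V^*[r]$
contains a random real over $\V[r]$ whenever $\V^*$ contains a dominating real
over $\V$. Pawlikowski \cite{Paw86} showed that it contains none when $\V^*$ is
a Cohen extension of $\V$. The theorem of \cite{BRS00} describes what follows
when there is none. Its parameters, recalled next, are needed here only for the
statement.

\begin{definition}[{\cite[2.2]{BRS00}}]
For a strictly increasing $\Phi\in\baire$, the \emph{$\Phi$-constructor}
$\langle n_i,m_i,k_i:i<\omega\rangle$ is given by $n_0=2$ and
\[
m_i=2^{3(n_i+i)}\prod_{j<i}m_j,\qquad k_i=w_i\,\Phi(w_i),\qquad
n_{i+1}=n_i(k_i+1),
\]
where $w_i$ abbreviates $m_i\prod_{j<i}k_j$. Note that $8^i\le w_i\le k_i$.
\end{definition}

\begin{theorem}\label{main}
Let $r$ be random over $\V^*$, and assume that no real of $\V^*[r]$ is random
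over $\V[r]$. Then each $\eta\in\baire\cap\V^*$ is caught by a slalom from $\V$.

Consequently, let $\Phi\in\V$ be strictly increasing, with constructor
$\langle n_i,m_i,k_i:i<\omega\rangle$, and let $\eta\in\V^*\cap\prod_i k_i$.
Then there is $\langle Y_\ell:\ell<\omega\rangle\in\V$, with
$Y_\ell\subseteq k_\ell$ and $|Y_\ell|=m_\ell\prod_{j<\ell}k_j$, such that:
\begin{enumerate}
\item if $\V\cap\baire$ is dominating in $\V^*$, then for some increasing
$\langle i_m:m<\omega\rangle\in\V$ every interval $[i_m,i_{m+1})$ contains an
$\ell$ with $\eta(\ell)\in Y_\ell$;
\item $\eta(\ell)\in Y_\ell$ for infinitely many $\ell$.
\end{enumerate}
\end{theorem}

The second paragraph is \cite[2.3]{BRS00}. There, (2) is stated under the
further assumption that $\V\cap\baire$ is unbounded in $\V^*$, which we do not
use. The same argument gives a dual statement.

\begin{theorem}\label{dual}
Let $r$ be random over $\V^*$, and assume that $\V[r]\cap 2^\omega$ is null in
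$\V^*[r]$. Then a single slalom from $\V^*$ catches all $\eta\in\baire\cap\V$.
\end{theorem}

For $\eta\in\baire$ and $x\in R$, let $F(\eta,x)\in C$ list the signs that $x$
places along the branch $\eta$:
\[
F(\eta,x)(i)=x(\eta\rest(i+1)).
\]
For $B\subseteq R\times C$ put $B^\eta=\{x\in R:(x,F(\eta,x))\in B\}$.

\begin{lemma}\label{key}
For every Borel null set $B\subseteq R\times C$ there is a slalom $X$ that
catches every $\eta\in\baire$ for which $B^\eta$ is not null. If the lemma is
applied in $\V^*$ to a set $B$ coded in $\V$, then $X$ can be found in $\V$.
\end{lemma}

\begin{proof}
Choose open sets $U_j\supseteq B$ with $\mu(U_j)\le4^{-j}$ for $j\ge1$, and let
$g=\sum_{j\ge1}\mathbf 1_{U_j}$. Then $\|g\|_2\le\sum_{j\ge1}2^{-j}=1$. For a
sequence $\tau\in\omega^{<\omega}$ of length $\ell$ put
\[
D_\tau(x,y)=\prod_{i<\ell}\bigl(1+x(\tau\rest(i+1))\,y(i)\bigr),
\qquad a_\tau=\int gD_\tau\,d\mu .
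\]
Thus $D_\tau(x,y)=2^\ell$ if $y(i)=x(\tau\rest(i+1))$ for all $i<\ell$, and
$D_\tau(x,y)=0$ otherwise. For each $x$, the first case has probability
$2^{-\ell}$. Define
\[
X_\ell=\{\tau(\ell):\ \tau\in\omega^{\ell+1}\text{ and }
a_\tau-a_{\tau\rest\ell}\ge2^{-\ell}\}.
\]

\begin{claim}
$|X_\ell|\le8^\ell$.
\end{claim}

\noindent\emph{Proof of the claim.} For $\tau\in\omega^{\ell+1}$ let
\[
\Delta_\tau=D_\tau-D_{\tau\rest\ell}=x(\tau)\,y(\ell)\,D_{\tau\rest\ell}.
\]
Then $\|\Delta_\tau\|_2^2=4^\ell\cdot2^{-\ell}=2^\ell$. If
$\sigma,\tau\in\omega^{\ell+1}$ are distinct, then reversing the sign $x(\tau)$
preserves $\mu$, negates $\Delta_\tau$ and leaves $\Delta_\sigma$ unchanged.
So these functions are pairwise orthogonal, and Bessel's inequality gives
\[
\sum_{\tau\in\omega^{\ell+1}}(a_\tau-a_{\tau\rest\ell})^2
=\sum_{\tau\in\omega^{\ell+1}}\Bigl(\int g\Delta_\tau\,d\mu\Bigr)^2
\le2^\ell\|g\|_2^2\le2^\ell .
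\]
Hence at most $8^\ell$ terms of the sum are $\ge4^{-\ell}$.

\begin{claim}
If $B^\eta$ is not null, then $a_{\eta\rest\ell}\to\infty$.
\end{claim}

\noindent\emph{Proof of the claim.} Let $z_\ell(x,y)$ be the point $(x,y)$ with
the first $\ell$ coordinates of $y$ overwritten by those of $F(\eta,x)$. By the
description of $D_{\eta\rest\ell}$ above,
\[
a_{\eta\rest\ell}=\int g(z_\ell(x,y))\,d\mu(x,y).
\]
If $x\in B^\eta$, then $z_\ell(x,y)$ converges to $(x,F(\eta,x))\in B$. So it
eventually lies in each of the open sets $U_j$, and $g(z_\ell(x,y))\to\infty$.
As $B^\eta\times C$ has positive measure, Fatou's lemma proves the claim.

\medskip
If $X$ does not catch $\eta$, then
$a_{\eta\rest(\ell+1)}-a_{\eta\rest\ell}<2^{-\ell}$ for almost all $\ell$. The
sequence $a_{\eta\rest\ell}$ is then bounded, so $B^\eta$ is null.

Finally, if $B$ is coded in $\V$, choose $\langle U_j:j\ge1\rangle$ in $\V$. The
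inclusions $B\subseteq U_j$ and the numbers $a_\tau$ are absolute, so $\V$ and
$\V^*$ compute the same $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta\in\baire\cap\V^*$. The real $F(\eta,r)$ is not random over $\V[r]$,
so Proposition~\ref{section} gives a Borel null set $B$, coded in $\V$, with
$(r,F(\eta,r))\in B$. The Borel set $B^\eta$ is coded in $\V^*$ and contains
$r$, so it is not null. By Lemma~\ref{key}, a slalom $X\in\V$ catches $\eta$.

Now let $\eta\in\prod_ik_i$. Since $8^\ell\le w_\ell\le k_\ell$, we can enlarge
the sets $X_\ell\cap k_\ell$, in $\V$, to sets $Y_\ell\subseteq k_\ell$ of size
$w_\ell$. This gives (2). For (1), let $e(n)$ be the least $\ell\ge n$ with
$\eta(\ell)\in Y_\ell$. Take $d\in\V$ with $d(n)>e(n)$ for all $n$, and put
$i_0=0$ and $i_{m+1}=d(i_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
By Proposition~\ref{section} there is a Borel null set $B$, coded in $\V^*$,
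with $\V[r]\cap C\subseteq B_r$. For each $\eta\in\baire\cap\V$ we have
$F(\eta,r)\in\V[r]$, so $r\in B^\eta$ and $B^\eta$ is not null. Apply
Lemma~\ref{key} in $\V^*$.
\end{proof}

Slaloms can be traded for functions by the usual blocking argument (see
\cite{Bar87}). Split $\omega$ into consecutive intervals $I_\ell$ of length
$8^\ell$, fix recursive bijections $\pi_\ell:\omega^{I_\ell}\to\omega$, and let
$\hat\eta(\ell)=\pi_\ell(\eta\rest I_\ell)$. Given a slalom $X$, define
$h_X\in\baire$ as follows. At the $p$-th point of $I_\ell$ it agrees with
$\pi_\ell^{-1}(q)$, where $q$ is the $p$-th element of $X_\ell$; it is $0$ there
if no such element exists. If $\hat\eta(\ell)\in X_\ell$, then $h_X$ and $\eta$
agree somewhere on $I_\ell$. Hence
\begin{equation}\tag{$*$}\label{block}
X\text{ catches }\hat\eta\quad\Longrightarrow\quad
(\exists^\infty n)\,(h_X(n)=\eta(n)).
\end{equation}
Applying Theorem~\ref{main} to $\hat\eta$, we obtain \cite[2.5]{BRS00} with the
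bound on the functions removed.

\begin{corollary}
Under the assumption of Theorem~\ref{main}, each function in $\baire\cap\V^*$
agrees infinitely often with a function from $\V$. In other words, if $\V^*$
contains an eventually different real over $\V$, then $\V^*[r]$ contains a
random real over $\V[r]$.\qed
\end{corollary}

\begin{remark}
This remark concerns only the dual statement and is not used later. After
enlarging $X_\ell\cap k_\ell$ to $Y_\ell$ as above, Theorem~\ref{dual} gives
\cite[2.4(2)]{BRS00}, where $\eta$ is meant to range over $\V$. Part (1) of that
statement asserts more when $\V\cap\baire$ is bounded in $\V^*$: the $Y_\ell$ and
an interval partition can be chosen in $\V^*$ so that each
$\eta\in\V\cap\prod_ik_i$ meets some $Y_\ell$ in almost every interval. We do not
prove this, because it fails as stated.

Let $\V^*=\V[d][c]$, where $d$ is a Laver real and $c$ is a Cohen real. View $c$
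as a generic sequence of continuous maps $\varphi_m:2^\omega\to2^m$. If $f\in\V$
is Borel, choose in $\V$ continuous maps $\psi_m$ such that
$\psi_m(x)=f(x)\rest m$ off a set of measure $<2^{-m}$. Then
$\psi_m(r)=f(r)\rest m$ for almost all $m$, and $\varphi_m=\psi_m$ for infinitely
many $m$. So the null set $\{y:(\exists^\infty m)(y\rest m=\varphi_m(r))\}$
covers $\V[r]\cap2^\omega$, and the hypotheses hold. Since
$\sum_\ell w_\ell/k_\ell<\infty$, the conclusion would cover $\V\cap\prod_ik_i$
by closed null sets $K_j$, $j<\omega$, in $\V^*$. For Cohen conditions $p$ (below
one forcing this), the countably many sets $\{\eta:p\Vdash\eta\in\dot K_j\}$
would then be closed null sets of $\V[d]$ covering it. But Laver forcing
preserves outer measure \cite{JS90}.
\end{remark}

\section{The values of $\cov^*(\N)$ and $\non^*(\N)$}

We use Bartoszy\'nski's characterizations (\cite{Bar87}; see
\cite[2.4.1, 2.4.7]{BJ}). The cardinal $\non(\M)$ is the least size of a set
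$E\subseteq\baire$ such that every function agrees infinitely often with a member
of $E$. The cardinal $\cov(\M)$ is the least size of a set $E\subseteq\baire$
such that every function is eventually different from a member of $E$.

\begin{theorem}
$\cov^*(\N)=\non(\M)$ and $\non^*(\N)=\cov(\M)$.
\end{theorem}

\begin{proof}
The inequalities $\cov^*(\N)\le\non(\M)$ and $\non^*(\N)\ge\cov(\M)$ are among
the known bounds listed in the introduction. For the other two, we may restrict
Definition~\ref{star} to Borel null sets $B$. Given such a set, let $h^B=h_X$,
where $X$ is the slalom from Lemma~\ref{key}. Given $\eta\in\baire$, let $f_\eta$
be the continuous function $x\mapsto F(\hat\eta,x)$. By the lemma and
\eqref{block},
\[
\{x:(x,f_\eta(x))\in B\}\text{ is not null}\quad\Longrightarrow\quad
(\exists^\infty n)\,(h^B(n)=\eta(n)).
\]
So if $\mathcal A$ witnesses $\cov^*(\N)$, then every $\eta$ agrees infinitely
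often with some $h^B$, $B\in\mathcal A$. Hence $\non(\M)\le\cov^*(\N)$.

Next let $E$ witness the characterization of $\cov(\M)$. For each $B$, some
$\eta\in E$ is eventually different from $h^B$, and then $(x,f_\eta(x))\notin B$
for almost every $x$. Thus $\{f_\eta:\eta\in E\}$ is a family as in the
definition of $\non^*(\N)$, and $\non^*(\N)\le\cov(\M)$.
\end{proof}

In particular, the inequality $\cov^*(\N)<\non(\M)$ is refutable in ZFC.

\end{document}
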